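\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\zZ}{\mathbf{z}}
\newcommand{\vV}{\mathbf{v}}
\newcommand{\uU}{\mathbf{u}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\OO}{\mathbf{0}}

\title[Entropy of Mirror Symmetric Self-Shrinkers]{Sharp Entropy Bounds for Mirror Symmetric Self-Shrinkers of Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the round sphere uniquely minimizes entropy among $n$-dimensional self-shrinkers, compact or not and of any codimension, that have $n+1$ orthogonal mirror symmetries. This proves the mirror symmetric case of a conjecture of Colding-Minicozzi in every dimension. With more mirrors the lower bound grows exponentially and the extremals are products of spheres. The round sphere also minimizes entropy among all closed mirror symmetric submanifolds that surround their axis of symmetry.
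\end{abstract}
\maketitle

\section{Introduction}
An $n$-dimensional submanifold $\Sigma\subset\Real^N$ is a \emph{self-shrinker} when
\begin{equation}\label{ShrinkerEqn}
\mathbf{H}_\Sigma+\frac{\xX^\perp}{2}=\OO,
\end{equation}
that is, when $\set{\sqrt{-t}\,\Sigma}_{t<0}$ is a mean curvature flow. These flows appear as blow-ups at singular points. Equation \eqref{ShrinkerEqn} is the Euler-Lagrange equation of the \emph{Gaussian area} $F$, from which the \emph{entropy} $\lambda$ of Colding-Minicozzi \cite{CM} is built:
\begin{equation}
F[\Sigma]=(4\pi)^{-\frac n2}\int_\Sigma e^{-\frac{|\xX|^2}{4}}d\mathcal H^n,
\qquad
\lambda[\Sigma]=\sup_{\yY\in\Real^N,\ \rho>0}F[\rho\Sigma+\yY].
\end{equation}
The two coincide on self-shrinkers and equal $1$ on planes through the origin. It is a basic problem to find the next value of the entropy of a self-shrinker, since this is the least density of a singularity with a smooth model.

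Call a hyperplane through the origin a \emph{mirror} of $\Sigma$ if the reflection across it preserves $\Sigma$ and it contains no component of $\Sigma$. Our main result solves the problem when there are enough mirrors. It assumes nothing about codimension, topology, curvature or ends.

\begin{thm}\label{MainThm}
Let $\Sigma\subset\Real^N$ be a properly embedded $n$-dimensional self-shrinker with $n+m$ mutually orthogonal mirrors, where $n,m\geq1$. Then
\begin{equation}\label{MainEqn}
F[\Sigma]\geq\left(\lambda_{n/m}\right)^m>2^{\frac m2}.
\end{equation}
Equality holds in the first inequality if and only if $m$ divides $n$ and $\Sigma$ is a rotation of $(\Sph^{n/m}_*)^m\times\set{\OO}$.
\end{thm}

Here $\Sph^j$ is the unit sphere, $\Sph^j_*=\sqrt{2j}\,\Sph^j$ is the self-shrinking sphere and, for real $s>0$,
\begin{equation}\label{LambdaEqn}
\lambda_s=\frac{\sqrt{2\pi}\,(s/e)^{s/2}}{\int_0^\infty r^se^{-r^2/2}dr}
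=\frac{2\sqrt\pi}{\Gamma(\frac{s+1}{2})}\left(\frac{s}{2e}\right)^{\frac s2}.
\end{equation}
For integers, $\lambda_j=\lambda[\Sph^j]$, and these numbers decrease to $\sqrt2$; see Stone \cite{Stone}. Thus the case $m=1$ says that $\Sph^n_*$ uniquely minimizes the entropy among self-shrinkers with $n+1$ orthogonal mirrors. In particular:

\begin{cor}\label{UncondCor}
Let $\Sigma\subset\Real^N$ be a connected, non-flat, properly embedded $n$-dimensional self-shrinker that is invariant under all coordinate reflections. Then $\lambda[\Sigma]\geq\lambda_n$, with equality only for a round sphere. Moreover, $\Sigma$ has codimension less than $2\log_2\lambda[\Sigma]$ in its linear span.
\end{cor}

Products of spheres of large dimension show that the factor $2$ is optimal. Without symmetry, the codimension is bounded linearly in the entropy, with a constant depending on $n$ \cite{CMComplexity}. Minimal submanifolds of spheres are self-shrinkers after scaling, so we also obtain a volume bound. Write $|\Sph^s|=2\pi^{(s+1)/2}/\Gamma(\frac{s+1}{2})$.

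\begin{cor}\label{SphereCor}
If $M\subset\Sph^{N-1}$ is a closed embedded $n$-dimensional minimal submanifold with $n+m$ mutually orthogonal mirrors, $m\geq1$, then
\begin{equation}
\mathcal H^n(M)\geq m^{-\frac n2}|\Sph^{n/m}|^m.
\end{equation}
Equality holds exactly for the minimal product of $m$ spheres of equal dimension.
\end{cor}

For $m=2$ and $n$ even this is the Solomon-Yau bound by the volume of the Clifford hypersurface, now in every codimension. For instance, a minimal surface in any sphere with four orthogonal mirrors has area at least $2\pi^2$. In codimension one, the Solomon-Yau bound is due to Marques-Neves \cite{MN} for $n=2$, to Viana \cite{Viana} under antipodal symmetry, and to the recent preprint \cite{OpenAI} in general.

Our second theorem does not assume \eqref{ShrinkerEqn}. Suppose that $\set{x_i=0}$, $1\leq i\leq n+1$, are mirrors of a closed $n$-dimensional submanifold $\Sigma$. Their intersection $L$, the \emph{axis}, is disjoint from $\Sigma$; see Section \ref{NotationSec}. We say that $\Sigma$ \emph{surrounds} $L$ if the map
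\begin{equation}\label{PiEqn}
\Pi:\Sigma\to\Sph^n,\qquad\Pi(\xX)=\frac{(x_1,\ldots,x_{n+1})}{|(x_1,\ldots,x_{n+1})|},
\end{equation}
has non-zero degree mod $2$.

\begin{thm}\label{ClosedThm}
Let $\Sigma\subset\Real^N$ be a closed embedded $n$-dimensional submanifold with $n+1$ mutually orthogonal mirrors. If $\Sigma$ surrounds the axis, as it does whenever it is a mod $2$ homology sphere, then $\lambda[\Sigma]\geq\lambda_n$. Equality holds if and only if $\Sigma$ is a round sphere.
\end{thm}

For hypersurfaces, Colding-Ilmanen-Minicozzi-White \cite{CIMW} proved that the sphere has the least entropy among closed self-shrinkers. They conjectured the same among closed hypersurfaces and among non-flat self-shrinkers. The former was proved by Bernstein-Wang \cite{BW1} and Zhu \cite{Zhu}. The latter was proved for $n=2$ by Bernstein-Wang \cite{BW2}, which is the starting point of this paper. Colding-Minicozzi \cite{CMComplexity} conjectured that the sphere is the minimizer among closed self-shrinkers in every codimension. The previous results on this conjecture that we know of concern surfaces of prescribed topology: Bernstein \cite{Bernstein} treated projective planes and S.~Wang \cite{Wang} treated two-spheres. Theorems \ref{MainThm} and \ref{ClosedThm} give the sharp constant in all dimensions and codimensions, but only under the stated symmetry. We have not been able to remove that hypothesis, and we do not prove the full conjecture.

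The proofs in \cite{CIMW,BW2} push a self-shrinker to one side and study the resulting flow, which is mean convex in a suitable sense. In higher codimension there are no sides, and we proceed differently. The mirrors bound an orthant, in which we use the logarithms of the coordinates. This change of variables is familiar from the study of unconditional convex bodies, for instance in \cite{CFM}. It doubles the convexity of the Gaussian potential, and this is the source of the number $\sqrt2$. Our first step makes this exact: by Ball's form \cite{Ball} of the Brascamp-Lieb inequality we bound a Gaussian integral over a logarithmically flat submanifold of complementary dimension -- see Proposition \ref{BLProp}.

We next cover the orthant by such submanifolds, issuing normally from a self-shrinker -- see Proposition \ref{CoverProp}. This follows the scheme of Brendle's proof \cite{Brendle} of the logarithmic Sobolev inequality for submanifolds, with the squared distance replaced by a relative entropy. The mirrors serve to keep the contact points away from the walls.

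Finally, for a general closed submanifold we obtain the complementary submanifolds from a convex partition in the logarithmic coordinates -- see Theorem \ref{WaistThm}. Here we adapt Gromov's proof \cite{Gromov} of the waist inequality (see also Klartag \cite{Klartag}). The use of Steenrod squares for families of cycles is in the spirit of Guth \cite{Guth}.

\section{Notation}\label{NotationSec}
Submanifolds are non-empty, smooth, properly embedded, without boundary and of dimension $n\geq1$. We write $k=N-n$ for the codimension, $N_\xX\Sigma$ for the normal space and $\mathbf A$ for the vector valued second fundamental form, whose trace is $\mathbf H$. We denote by $B_\epsilon(\xX)$ an open Euclidean ball, by $\mathcal T_\epsilon(\Omega)$ the open $\epsilon$-neighborhood of a set $\Omega$, and by $\omega_k$ the volume of the unit ball of $\Real^k$.

Fix $m\geq1$ with $d=n+m\leq N$. After a rotation, the mirrors under consideration are $\set{x_i=0}$ for $i\leq d$. We will use that
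\begin{equation}\label{OrthEqn}
\eE_i\in T_\xX\Sigma\quad\mbox{whenever $i\leq d$ and $\xX\in\Sigma\cap\set{x_i=0}$}.
\end{equation}
Indeed, $T_\xX\Sigma$ is invariant under the reflection, so it either contains $\eE_i$ or is orthogonal to it. In the second case the reflection restricts to an isometry of the component through $\xX$ that fixes $\xX$ and its tangent vectors. This isometry is the identity, so the component lies in the mirror, which is excluded. As $d>n$, it follows from \eqref{OrthEqn} that no point of $\Sigma$ lies on all $d$ mirrors.

Let $W=(0,\infty)^d\times\Real^{N-d}$, equipped with the probability measure
\begin{equation}
d\gamma=2^d(2\pi)^{-\frac N2}e^{-\frac{|\zZ|^2}{2}}d\zZ.
\end{equation}
For $\xX\in W$, define a diffeomorphism $E_\xX:\Real^N\to W$ by
\begin{equation}
E_\xX(\vV)_i=x_ie^{v_i/x_i}\quad(i\leq d),\qquad E_\xX(\vV)_i=x_i+v_i\quad(i>d).
\end{equation}

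\section{A Sharp Integral Inequality}
We begin with an elementary property of the constants \eqref{LambdaEqn}. The same computation appears in \cite{OpenAI}.

\begin{lem}\label{ConvexLem}
The function $\ell(s)=\log\lambda_s$ is strictly convex on $(0,\infty)$, has $\ell'<0$, and tends to $\frac12\log2$ as $s\to\infty$.
\end{lem}

\begin{proof}
The series for $(\log\Gamma)''$ and the strict convexity of $t^{-2}$ give
\[
\ell''(s)=\frac1{2s}-\sum_{j\geq0}\frac1{(s+2j+1)^2}
>\frac1{2s}-\sum_{j\geq0}\frac12\int_{s+2j}^{s+2j+2}\frac{dt}{t^2}=0.
\]
The limit is Stirling's formula. A strictly convex function with a finite limit at infinity has negative derivative.
\end{proof}

Set $s_0=n/m$ and $a=-\ell'(s_0)>0$, and define
\begin{equation}\label{hEqn}
h(\zZ)=\exp\Big(ad-\frac{e^{2a}-1}{2}\sum_{i\leq d}z_i^2\Big),
\quad\mbox{so that}\quad\int_Wh\,d\gamma=1.
\end{equation}
We recall the geometric Brascamp-Lieb inequality \cite{Ball}. Suppose that unit vectors $\uU_i$ in a Euclidean space $V$ and numbers $c_i>0$ satisfy $\sum c_i\uU_i\otimes\uU_i=\mathrm{Id}_V$. Then, for non-negative integrable functions $f_i$ on $\Real$,
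\begin{equation}\label{BLEqn}
\int_V\prod_if_i(\vV\cdot\uU_i)^{c_i}d\vV\leq\prod_i\Big(\int_\Real f_i\Big)^{c_i}.
\end{equation}

\begin{prop}\label{BLProp}
Let $\xX\in W$, let $V\subset\Real^N$ be a $k$-dimensional subspace with orthogonal projection $P_V$, and put $c_i=|P_V\eE_i|^2$. Writing $\zZ=E_\xX(\vV)$, set
\begin{equation}\label{IEqn}
I(\xX,V)=\int_Vh(\zZ)\exp\Big(\frac{|\xX|^2-|\zZ|^2}{2}+\xX\cdot\vV+\sum_{i\leq d}c_i\frac{v_i}{x_i}\Big)d\vV.
\end{equation}
Then $I(\xX,V)\leq(2\pi)^{k/2}\lambda_{s_0}^{-m}$. If equality holds, then
\begin{equation}\label{EqualityEqn}
x_i^2=s_0c_i\quad\mbox{for $i\leq d$},\qquad c_i=1\quad\mbox{for $i>d$}.
\end{equation}
\end{prop}

\begin{proof}
For $c_i>0$ let $\uU_i=P_V\eE_i/\sqrt{c_i}$. Then $\sum c_i\uU_i\otimes\uU_i=\mathrm{Id}_V$ and $\sum c_i=k$, and $v_i=\sqrt{c_i}\,\vV\cdot\uU_i$ on $V$. The integrand of \eqref{IEqn} is $e^{ad}$ times a product with one factor for each coordinate.

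If $c_i=0$, then $v_i=0$ on $V$. The factor is then $1$ for $i>d$, and is $\exp(-\frac12(e^{2a}-1)x_i^2)<1$ for $i\leq d$. If $c_i>0$, the factor is $f_i(\vV\cdot\uU_i)^{c_i}$. Here $f_i(t)=e^{-t^2/2}$ for $i>d$, while for $i\leq d$, with $s_i=x_i^2/c_i$,
\[
f_i(t)=\exp\Big(\frac{s_i}{2}-\frac{s_i}{2}e^{2a+2t/\sqrt{s_i}}+(s_i+1)\frac{t}{\sqrt{s_i}}\Big).
\]
In the last case the substitution $r=\sqrt{s_i}\,e^{a+t/\sqrt{s_i}}$ and \eqref{LambdaEqn} give
\[
\int_\Real f_i=e^{-a(s_i+1)}\Big(\frac{e}{s_i}\Big)^{\frac{s_i}2}\int_0^\infty r^{s_i}e^{-\frac{r^2}{2}}dr
=\sqrt{2\pi}\,e^{-\ell(s_i)-a(s_i+1)}.
\]
Hence, by \eqref{BLEqn},
\[
I(\xX,V)\leq(2\pi)^{\frac k2}\exp\Big(ad-\sum_{i\leq d,\ c_i>0}c_i\big(\ell(s_i)+a(s_i+1)\big)\Big).
\]
By Lemma \ref{ConvexLem} and the choice of $a$, the positive function $\ell(s)+a(s+1)$ has its unique minimum at $s_0$. Since $c_i\leq1$, we have $\sum_{i\leq d}c_i\geq k-(N-d)=m$. As $m(s_0+1)=d$, the exponent is at most $-m\ell(s_0)$. Equality forces $c_i>0$ and $s_i=s_0$ for all $i\leq d$, and $c_i=1$ for all $i>d$.
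\end{proof}

\section{Self-Shrinkers in an Orthant}
Throughout this section $\Sigma$ is as in Theorem \ref{MainThm} and $\Gamma=\frac{1}{\sqrt2}\Sigma$. Then $\mathbf H_\Gamma=-\xX^\perp$. By symmetry and \eqref{OrthEqn},
\begin{equation}\label{FGammaEqn}
F[\Sigma]=2^d(2\pi)^{-\frac n2}\int_{\Gamma\cap W}e^{-\frac{|\xX|^2}2}d\mathcal H^n.
\end{equation}
For $\xX\in\Gamma\cap W$ and $\vV\in N_\xX\Gamma$, let $c_i=|\eE_i^\perp|^2$. Put $\theta_i=v_i/x_i$ for $i\leq d$ and $\theta_i=0$ for $i>d$. Consider the symmetric bilinear form on $T_\xX\Gamma$ given by
\begin{equation}\label{SEqn}
S_{\xX,\vV}=\mathrm{diag}(1-\theta_i)\big|_{T_\xX\Gamma}-\vV\cdot\mathbf A_\Gamma.
\end{equation}
Let $\mathcal C$ be the set of pairs $(\xX,\vV)$ for which $S_{\xX,\vV}\geq0$, and let $\Psi(\xX,\vV)=E_\xX(\vV)$.

\begin{prop}\label{CoverProp}
The map $\Psi$ sends $\mathcal C$ onto $W$. On $\mathcal C$, its Jacobian with respect to $d\mathcal H^n\,d\vV$ satisfies
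\begin{equation}\label{JacEqn}
|\det d\Psi|\leq\exp\Big(\xX\cdot\vV+\sum_{i\leq d}c_i\theta_i\Big),
\end{equation}
with equality only if $S_{\xX,\vV}$ is the induced metric.
\end{prop}

\begin{proof}
Given $\zZ\in W$, define a function on $\Real^N$ by
\[
u(\xX)=\sum_{i\leq d}\Big(\frac{x_i^2}{2}\log\frac{|x_i|}{z_i}-\frac{x_i^2}{4}\Big)+\frac12\sum_{i>d}(x_i-z_i)^2.
\]
It is $C^1$, tends to infinity at infinity, and is invariant under the $d$ reflections. So $u|_\Gamma$ attains its minimum at a point $\xX$ of the closure of $W$.

Suppose that $x_i=0$ for some $i\leq d$. By \eqref{OrthEqn} there is a smooth curve in $\Gamma$ of the form $\xX+t\eE_i+O(t^2)$. Along it the $i$-th summand of $u$ is $\frac12t^2\log|t|+O(t^2)$. The other summands are locally Lipschitz and so change by $O(t^2)$. This contradicts minimality, and therefore $\xX\in W$.

Let $\vV=-Du(\xX)$, which is normal to $\Gamma$. Its components are $x_i\log(z_i/x_i)$ for $i\leq d$ and $z_i-x_i$ for $i>d$. Thus $\zZ=E_\xX(\vV)$ and $D^2u(\xX)=\mathrm{diag}(1-\theta_i)$. The Hessian of $u|_\Gamma$ at $\xX$ is therefore $S_{\xX,\vV}$, and so $(\xX,\vV)\in\mathcal C$.

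Next, at any $(\xX,\vV)$, the components of $\Psi$ satisfy
\[
dz_i=e^{\theta_i}\big((1-\theta_i)dx_i+dv_i\big).
\]
Consider the linear map in parentheses. It is the identity along the fibers of the normal bundle, and its tangential part on horizontal vectors is $S_{\xX,\vV}$. Hence $|\det d\Psi|=e^{\sum\theta_i}|\det S_{\xX,\vV}|$. The equation $\mathbf H_\Gamma=-\xX^\perp$ gives
\[
\operatorname{tr}S_{\xX,\vV}=n-\sum_{i\leq d}(1-c_i)\theta_i+\xX\cdot\vV.
\]
For $S\geq0$ we have $\det S\leq e^{\operatorname{tr}S-n}$, with equality only if all eigenvalues equal $1$. This proves \eqref{JacEqn} and the last claim.
\end{proof}

The following lemma will identify the extremals.

\begin{lem}\label{RigidLem}
Suppose that \eqref{EqualityEqn} holds on $\Gamma\cap W$, and that $S_{\xX,\vV}$ is the induced metric for all $(\xX,\vV)$. Then $s_0$ is an integer and $\Sigma$ contains a rotation of $(\Sph_*^{s_0})^m\times\set{\OO}$.
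\end{lem}

\begin{proof}
Let $U$ be a component of $\Gamma\cap W$. For $i>d$ the vector $\eE_i$ is normal to $U$, so $x_i$ is constant and $0=\Delta_\Gamma x_i=-x_i$. We may thus regard $U$ as a submanifold of $\Real^d$, of codimension $m$. Summing \eqref{EqualityEqn} gives $|\xX|^2=n$ on $U$.

Let $U'$ be the image of $U$ under the change of variables $w_i=x_i^2$. A vector $\theta\in\Real^d$ is normal to $U'$ at $w$ exactly when $\vV=(x_i\theta_i)$ is normal to $U$ at $\xX$. In that case the restriction of $\frac12\sum\theta_ix_i^2$ to $U$ has a critical point at $\xX$. Its Hessian there is $\mathrm{diag}(\theta_i)|_{T_\xX\Gamma}+\vV\cdot\mathbf A_\Gamma$, which vanishes by \eqref{SEqn} and the hypothesis. So $U'$ has zero second fundamental form and is an open subset of an affine plane. The normal space $\mathcal B$ of this plane has dimension $m$ and contains $(1,\ldots,1)$.

Define inner products on $\mathcal B$ by $G_w(\theta,\theta')=\sum w_i\theta_i\theta_i'$. For $w\in U'$, the map $\theta\mapsto(x_i\theta_i)$ is an isometry from $(\mathcal B,G_w)$ onto the normal space of $U$. Using a $G_w$-orthonormal basis $\theta^1,\ldots,\theta^m$, we find
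\[
\frac{\partial}{\partial w_i}\log\det G_w=\sum_j(\theta^j_i)^2=\frac{c_i}{x_i^2}=\frac1{s_0}\quad\mbox{for $w\in U'$}.
\]
As $\sum w_i$ is constant on $U'$, so is $\log\det G_w$. Now $G_w$ is linear in $w$, and $\log\det$ is strictly concave on positive definite forms. Hence $G_w$ is constant on $U'$, which means that $(\theta_i\theta_i')\in\mathcal B$ for all $\theta,\theta'\in\mathcal B$.

Thus $\mathcal B$ is a unital subalgebra of $\Real^d$. It therefore consists of the vectors that are constant on the blocks of a partition $I_1,\ldots,I_m$ of $\set{1,\ldots,d}$. So $U$ is open in a product of spheres
\[
\mathcal S=\Big\{\xX\in\Real^d:\sum_{i\in I_j}x_i^2=R_j^2\mbox{ for $1\leq j\leq m$}\Big\}.
\]
On $\mathcal S$ we have $c_i=x_i^2/R_j^2$ for $i\in I_j$, so $R_j^2=s_0$. The equation $\mathbf H_\Gamma=-\xX^\perp$ gives $|I_j|-1=R_j^2$. Finally, $U$ is also closed in the connected set $\mathcal S\cap W$, so it equals this set. Reflecting and taking the closure gives $\mathcal S\subset\Gamma$.
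\end{proof}

\section{A Waist Inequality for the Orthant}\label{WaistSec}
In this section $m=1$, so that $d=n+1$ and $L=\set{\OO}\times\Real^{k-1}$. Our goal is the following inequality, in which no symmetry is assumed.

\begin{thm}\label{WaistThm}
Let $\Sigma\subset\Real^N\setminus L$ be a closed submanifold for which the map \eqref{PiEqn} has non-zero degree mod $2$. Then
\begin{equation}\label{WaistEqn}
2^{n+1}\sup_{\yY\in L,\ \rho>0}F[(\rho\Sigma+\yY)\cap W]\geq\lambda_n.
\end{equation}
\end{thm}

We identify $W$ with $\Real^N$ by the coordinates $\xi_i=\log x_i$ for $i\leq d$ and $\xi_i=x_i$ for $i>d$. Here and in Appendix \ref{CenterApp}, the words affine, convex, log-concave and barycenter refer to $\xi$. The symbols $|\xX|$, $B_\epsilon$, $\mathcal T_\epsilon$ and $\mathcal H^k$ still refer to the Euclidean metric of $W$. A finite measure is \emph{log-concave} if it has a log-concave density on the affine hull of its support. This property is preserved under weak limits \cite{Borell}.

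Fix a compact cube $Q$ in the coordinates $\xi$. Let $\mathcal M$ be the space of probability measures on $Q$ of the form $e^{-|\xX|^2/2}\tau$ with $\tau$ log-concave. It is compact and metrizable in the weak topology. Its elements are log-concave, since $|\xX|^2$ is convex in $\xi$. For each convex body $K\subset Q$, it contains the normalized restriction $\gamma_K$ of $\gamma$.

Let $\mathcal N\subset\mathcal M$ be the closed set of measures whose support has dimension at most $k$. If $\sigma\in\mathcal N$ has $k$-dimensional support, let $\varphi_\sigma$ be its density with respect to $\mathcal H^k$, computed from the upper semicontinuous log-concave density of $\tau$. For the remaining $\sigma\in\mathcal N$, set $\varphi_\sigma\equiv\infty$.

\begin{lem}\label{NeedleLem}
If $\sigma\in\mathcal N$ has $k$-dimensional support, then $\varphi_\sigma$ is log-concave and
\[
(2\pi)^{\frac k2}\max\varphi_\sigma\geq\lambda_n\int h\,d\sigma.
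\]
\end{lem}

\begin{proof}
Let the columns of an $N\times k$ matrix $B$ be an orthonormal basis, in the coordinates $\xi$, of the subspace $P$ parallel to the support. Write $d\sigma=\beta e^{-|\xX|^2/2}d\xi$ with $\beta$ log-concave. Then $\varphi_\sigma=\beta e^{-U}$, where
\[
U=\frac{|\xX|^2}{2}+\log J,\qquad J^2=\det(B^TD^2B),\qquad D=\mathrm{diag}(x_1,\ldots,x_d,1,\ldots,1).
\]
By the Cauchy-Binet formula, $J^2$ is a non-negative combination of exponentials of linear functions of $\xi$. So $U$ is convex and $\varphi_\sigma$ is log-concave.

Let $\varphi_\sigma$ attain its maximum at the point $\xX$, with coordinates $\xi$. Evaluate $D$ and $J$ there, and put $V=DP$ and $c_i=|P_V\eE_i|^2$. For $i\leq d$,
\[
\partial_{\xi_i}\log J=\eE_i^TDB(B^TD^2B)^{-1}B^TD\eE_i=c_i.
\]
For $\zeta\in P$ and $\vV=D\zeta$, the point with coordinates $\xi+\zeta$ is $E_\xX(\vV)$. By concavity and maximality, for $0<t<1$,
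\[
\log\frac{\beta(\xi+\zeta)}{\beta(\xi)}\leq\frac1t\log\frac{\beta(\xi+t\zeta)}{\beta(\xi)}\leq\frac{U(\xi+t\zeta)-U(\xi)}{t}.
\]
As $t\to0$, the right side tends to $\xX\cdot\vV+\sum_{i\leq d}c_iv_i/x_i$. Since $d\vV=J\,d\zeta$ and $\beta(\xi)=\varphi_\sigma(\xi)Je^{|\xX|^2/2}$, we obtain $\int h\,d\sigma\leq\varphi_\sigma(\xi)I(\xX,V)$. Now apply Proposition \ref{BLProp}.
\end{proof}

We need a version of this bound for small balls whose centers depend continuously on $\sigma$. Its proof is a compactness argument, given in Appendix \ref{CenterApp}. Set $\kappa_\epsilon=(2\pi)^{-k/2}\omega_k\epsilon^k$.

\begin{lem}\label{CenterLem}
Let $0<\Lambda<\lambda_n$. There are a continuous map $q:\mathcal M\to Q$ and an $\epsilon_0>0$ so that, for all $\sigma\in\mathcal N$ and $0<\epsilon<\epsilon_0$,
\begin{equation}\label{CenterEqn}
\sigma\big(B_\epsilon(q(\sigma))\big)>\Lambda\kappa_\epsilon\int h\,d\sigma.
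\end{equation}
\end{lem}

We also need a form of the Borsuk-Ulam theorem, proved in Appendix \ref{BUApp}. Cohomology is \v Cech cohomology with $\mathbb Z_2$ coefficients.

\begin{lem}\label{BULem}
Let $Y$ be a compact metric space and let $0\neq\alpha\in H^k(Y)$. Suppose that a closed set $Y'\subset Y\times\Sph^k$ contains at least one of $(y,e)$ and $(y,-e)$ for every $(y,e)$. Then the pull-back of $\alpha$ to $Y'$ is non-zero.
\end{lem}

\begin{proof}[Proof of Theorem \ref{WaistThm}]
Let $\Lambda_0$ denote the left side of \eqref{WaistEqn}, and suppose that $\Lambda_0<\Lambda<\lambda_n$. By \eqref{hEqn}, we can choose $Q$ so large that $\Lambda\int_Qh\,d\gamma>\Lambda_0$.

For $p=(t,\yY)\in\Real\times L$, let $\Sigma_p=e^t\Sigma+\yY$. The distance to $L$ is bounded between positive constants on $\Sigma$ and on each compact subset of $W$. So $\Sigma_p$ meets a given compact subset of $W$ only for a bounded set of $p$. Let $\mathcal P\cong\Sph^k$ be the one-point compactification of $\Real\times L$, let $\alpha$ generate $H^k(\mathcal P)$, and put $\Sigma_\infty=\emptyset$. Then
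\[
Z=\set{(p,\zZ)\in\mathcal P\times W:\zZ\in\Sigma_p}
\]
is a properly embedded submanifold of codimension $k$. Its points on $\mathcal P\times\set{\zZ}$ correspond bijectively to the points $\xX\in\Sigma$ with $\Pi(\xX)=\Pi(\zZ)$. For generic $\zZ$ this intersection is transverse and has an odd number of points. As $W$ is contractible, the class dual to $Z$ is the pull-back of $\alpha$. Hence
\begin{equation}\label{VanishEqn}
\mbox{the pull-back of $\alpha$ to $(\mathcal P\times W)\setminus Z$ vanishes.}
\end{equation}

The $\Sigma_p$ that come near $Q$ form a compact family of smooth submanifolds. Integrating in normal coordinates, we get for all small $\epsilon$ and all $p$,
\[
\gamma\big(\mathcal T_\epsilon(\Sigma_p)\cap Q\big)\leq(1+C\epsilon)\kappa_\epsilon2^dF\big[\sqrt2\,\Sigma_p\cap W\big]\leq(1+C\epsilon)\kappa_\epsilon\Lambda_0,
\]
with $C$ independent of $p$ and $\epsilon$. We may therefore fix a small $\epsilon<\epsilon_0$ so that the functions
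\[
g_p=1_{\mathcal T_\epsilon(\Sigma_p)}-\Lambda\kappa_\epsilon h
\]
satisfy $\int_Qg_p\,d\gamma\leq0$ for all $p\in\mathcal P$. They depend continuously on $p$ in $L^1(Q,\gamma)$.

An \emph{admissible family} consists of a compact metric space $Y$, a continuous map $p:Y\to\mathcal P$ with $p^*\alpha\neq0$, and a Hausdorff continuous family of convex bodies $K_y\subset Q$ such that
\begin{equation}\label{AdmissibleEqn}
\int_{K_y}g_{p(y)}\,d\gamma\leq0\quad\mbox{for all $y\in Y$}.
\end{equation}
One example is $Y=\mathcal P$ with $K_y=Q$. Given an admissible family and a $(k+1)$-dimensional subspace $P$ of $\xi$-space, we construct another. For $e$ in the unit sphere $\Sph^k$ of $P$, let $K_{y,e}=K_y\cap\set{\xi\cdot e\geq t}$, where $t$ is the unique number for which this set has half the $\xi$-volume of $K_y$. These bodies vary continuously, and $K_{y,e}$ and $K_{y,-e}$ partition $K_y$ up to a null set. So Lemma \ref{BULem} applies to
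\[
Y'=\Big\{(y,e):\int_{K_{y,e}}g_{p(y)}\,d\gamma\leq0\Big\},
\]
and the bodies $K_{y,e}$ with $(y,e)\in Y'$ form an admissible family. We call this step \emph{cutting along $P$}.

We claim that for each small $\delta>0$ there is an admissible family in which no body contains a $(k+1)$-dimensional disk of radius $\delta$. In this paragraph, lengths and volumes refer to $\xi$. Choose $(k+1)$-dimensional subspaces $P_1,\ldots,P_r$, with orthogonal projections $\pi_j$, so that the image of any such disk under some $\pi_j$ contains a concentric ball of radius $\delta/2$. Let $\eta=\delta/(2\operatorname{diam}Q)$ and choose $\nu$ with $2^{-\nu}<\eta^N$. Cut $\nu$ times along $P_1$, then $\nu$ times along $P_2$, and so on. Suppose that a final body contains such a disk, with center $\xi$, and choose $j$ accordingly. Let $K\supset K'$ be the ancestors of this body before and after the cuts along $P_j$. Then $K'=K\cap\pi_j^{-1}(\Omega)$ for a convex set $\Omega\subset P_j$, and $\Omega$ contains the ball of radius $\delta/2$ about $\pi_j\xi$. Hence $K'\supset\xi+\eta(K-\xi)$. This is impossible because $K'$ has $2^{-\nu}$ times the volume of $K$, and the claim follows.

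As $\delta\to0$, every Hausdorff limit of these bodies has dimension at most $k$. Indeed, otherwise the bodies would contain $(k+1)$-simplices converging to a non-degenerate one. So every weak limit of the measures $\gamma_{K_y}$ lies in $\mathcal N$. The left side of \eqref{CenterEqn} is lower semicontinuous in $\sigma$, so \eqref{CenterEqn} holds on a neighborhood of $\mathcal N$ in $\mathcal M$. By compactness of $\mathcal M$, there is an admissible family for which every $\gamma_{K_y}$ satisfies \eqref{CenterEqn}.

Since $p^*\alpha\neq0$, it follows from \eqref{VanishEqn} that the continuous map $y\mapsto(p(y),q(\gamma_{K_y}))$ meets $Z$. For such a $y$ we have $B_\epsilon(q(\gamma_{K_y}))\subset\mathcal T_\epsilon(\Sigma_{p(y)})$. Then \eqref{CenterEqn} contradicts \eqref{AdmissibleEqn}.
\end{proof}

\section{Entropy of Mirror Symmetric Submanifolds}
We now prove the results stated in the introduction.

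\begin{proof}[Proof of Theorem \ref{MainThm}]
By \eqref{hEqn}, Proposition \ref{CoverProp} and the area formula,
\begin{align*}
1=\int_Wh\,d\gamma
&\leq2^d(2\pi)^{-\frac N2}\int_{\mathcal C}h(\Psi)e^{-\frac{|\Psi|^2}{2}}|\det d\Psi|\,d\vV\,d\mathcal H^n\\
&\leq2^d(2\pi)^{-\frac N2}\int_{\Gamma\cap W}I(\xX,N_\xX\Gamma)\,e^{-\frac{|\xX|^2}{2}}d\mathcal H^n
\leq\lambda_{s_0}^{-m}F[\Sigma].
\end{align*}
The last step uses Proposition \ref{BLProp} and \eqref{FGammaEqn}. Together with Lemma \ref{ConvexLem}, this proves \eqref{MainEqn}.

Suppose that $F[\Sigma]=\lambda_{s_0}^m$. Then $\mathcal C$ has full measure in the normal bundle of $\Gamma\cap W$, and equality holds almost everywhere in \eqref{JacEqn} and in Proposition \ref{BLProp}. By continuity, the hypotheses of Lemma \ref{RigidLem} hold. So $\Sigma$ contains a product of $m$ spheres $\Sph_*^{s_0}$. This product has Gaussian area $\lambda_{s_0}^m$, so its complement in $\Sigma$ is an open set of measure zero and is empty. The converse is clear.
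\end{proof}

\begin{proof}[Proof of Corollary \ref{UncondCor}]
The linear span of $\Sigma$ is invariant under the coordinate reflections, so it is a coordinate subspace. Its dimension is $n+m$ with $m\geq1$, since $\Sigma$ is not a plane. As $\Sigma$ is connected, the $n+m$ coordinate hyperplanes that do not contain the span are mirrors. Theorem \ref{MainThm} gives $\lambda[\Sigma]>2^{m/2}$. Applying it with only $n+1$ of these mirrors gives the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SphereCor}]
The submanifold $\sqrt{2n}\,M$ is a self-shrinker with Gaussian area $(\frac{n}{2\pi e})^{n/2}\mathcal H^n(M)$. Since $\lambda_s=(\frac{s}{2\pi e})^{s/2}|\Sph^s|$, the corollary is a restatement of Theorem \ref{MainThm} for this self-shrinker.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ClosedThm}]
First let $\Sigma$ be a mod $2$ homology sphere, and set $\Sigma^j=\Sigma\cap\set{x_1=\cdots=x_j=0}$ for $j\leq n$. By \eqref{OrthEqn}, $\Sigma^j$ is empty or a closed manifold of dimension $n-j$. By Smith's theorem, a non-empty fixed set of a smooth involution of a mod $2$ homology sphere is again a mod $2$ homology sphere. If $j<n$ and $\Sigma^j$ is such a sphere, then it is connected and symmetric, so it meets the next mirror. By induction, $\Sigma^n$ consists of two points, which the last reflection exchanges. Thus $\eE_{n+1}$ has exactly one preimage under $\Pi$, and it is a regular value by \eqref{OrthEqn}. So $\Sigma$ surrounds the axis.

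Now suppose only that $\Sigma$ surrounds the axis. For $\yY\in L$, the submanifold $\rho\Sigma+\yY$ has the same mirrors as $\Sigma$. So its Gaussian area is $2^{n+1}F[(\rho\Sigma+\yY)\cap W]$, and Theorem \ref{WaistThm} gives $\lambda[\Sigma]\geq\lambda_n$.

Suppose that equality holds, and let $\set{\Sigma_t}_{t\in[0,t_1]}$ be the mean curvature flow of $\Sigma$ for a short time. By uniqueness and continuity, $\Sigma_{t_1}$ satisfies the same hypotheses, so $\lambda[\Sigma_{t_1}]\geq\lambda_n>1$. This entropy is attained, because $\limsup F[\rho\Sigma_{t_1}+\yY]\leq1$ as $(\rho,\yY)$ leaves every compact subset of $(0,\infty)\times\Real^N$. Equality then holds in Huisken's monotonicity formula \cite{Huisken} at the corresponding space-time point. So the flow shrinks homothetically about a point $\yY$. By symmetry $\yY\in L$. Hence a dilate of $\Sigma-\yY$ is a self-shrinker with the same mirrors and Gaussian area at most $\lambda_n$. It is a round sphere by Theorem \ref{MainThm}.
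\end{proof}

\appendix
\section{}\label{CenterApp}
Here we prove Lemma \ref{CenterLem}. We use two standard facts about log-concave probability measures on $\Real^l$ that are \emph{isotropic}, meaning that they have mean zero and identity covariance. First, they have uniformly bounded moments of every order and so form a weakly compact set \cite{Borell}. Second, when they converge weakly their densities converge almost everywhere \cite[Proposition 2]{CS}. By concavity, this convergence is locally uniform in the interior of the support of the limit.

For $\sigma\in\mathcal M$ and a positive continuous function $\psi$ on $Q$, let
\[
b(\sigma,\psi)=\frac{\int\xi\psi\,d\sigma}{\int\psi\,d\sigma}.
\]

\begin{lem}\label{LimitLem}
Suppose that $\sigma_j\to\sigma$ in $\mathcal N$, that $\psi_j\to\psi>0$ uniformly, and that $\epsilon_j\to0$. Put $b_j=b(\sigma_j,\psi_j)$. Then
\[
\lim_{j\to\infty}\varphi_{\sigma_j}(b_j)=\lim_{j\to\infty}\frac{\sigma_j(B_{\epsilon_j}(b_j))}{\omega_k\epsilon_j^k}=\varphi_\sigma(b(\sigma,\psi))\in(0,\infty].
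\]
\end{lem}

\begin{proof}
We may pass to subsequences freely. So assume that all the supports of the $\sigma_j$ have the same dimension $l\leq k$. The case $l=0$ is trivial. Otherwise $\sigma_j=(T_j)_*\tilde\sigma_j$, where $\tilde\sigma_j$ is isotropic on $\Real^l$ and $T_j$ is affine and injective. The $T_j$ are bounded because $Q$ is. We may assume that $T_j\to T$ and $\tilde\sigma_j\to\tilde\sigma$, so that $\sigma=T_*\tilde\sigma$.

The point $\tilde b_j=T_j^{-1}b_j$ is the barycenter of a probability measure between $C^{-1}\tilde\sigma_j$ and $C\tilde\sigma_j$, with $C$ independent of $j$. So we may assume that $\tilde b_j\to\tilde b$, the barycenter of a probability measure between $C^{-1}\tilde\sigma$ and $C\tilde\sigma$. Such a point is interior to the support of $\tilde\sigma$. Hence, near $\tilde b$, the densities of the $\tilde\sigma_j$ converge uniformly to a positive continuous function.

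If $l=k$ and $T$ is injective, the lemma follows by a change of variables. Otherwise $\varphi_\sigma\equiv\infty$. Let $a_{j,1},\ldots,a_{j,l}$ be the singular values of $T_j$. They are bounded, and either $l<k$ or the smallest tends to zero. The set $T_j^{-1}B_{\epsilon_j}(b_j)$ contains an ellipsoid centered at $\tilde b_j$ with semi-axes $c\min\set{1,\epsilon_j/a_{j,i}}$, for a small fixed $c>0$. Therefore
\[
\epsilon_j^{-k}\sigma_j(B_{\epsilon_j}(b_j))\geq c'\epsilon_j^{l-k}\prod_{i=1}^l\frac{1}{\max\set{\epsilon_j,a_{j,i}}}\to\infty.
\]
Likewise, $\varphi_{\sigma_j}(b_j)$ is infinite if $l<k$, and is at least $c'\prod_ia_{j,i}^{-1}\to\infty$ if $l=k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{CenterLem}]
For $\sigma\in\mathcal N$, call a point $\xi$ of its support \emph{good} if
\[
(2\pi)^{\frac k2}\varphi_\sigma(\xi)>\Lambda\int h\,d\sigma.
\]
By Lemma \ref{NeedleLem}, the good points form a convex set with non-empty relative interior in the support. So for each $\sigma_0\in\mathcal N$ there is a $\psi$, concentrated near a point of this interior, for which $b(\sigma_0,\psi)$ is good. By Lemma \ref{LimitLem}, $b(\sigma,\psi)$ is good for all $\sigma\in\mathcal N$ in some open neighborhood of $\sigma_0$ in $\mathcal M$.

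Cover $\mathcal N$ by finitely many of these neighborhoods, with functions $\psi_i$. Add to this cover the set $\mathcal M\setminus\mathcal N$, with the function $1$. For a subordinate partition of unity $\chi_i$, define
\[
\psi_\sigma=\sum_i\chi_i(\sigma)\frac{\psi_i}{\int\psi_i\,d\sigma},\qquad
q(\sigma)=b(\sigma,\psi_\sigma)=\sum_i\chi_i(\sigma)b(\sigma,\psi_i).
\]
Both depend continuously on $\sigma$. By convexity, $q(\sigma)$ is good for every $\sigma\in\mathcal N$. If \eqref{CenterEqn} failed along sequences $\sigma_j\in\mathcal N$ and $\epsilon_j\to0$, then a subsequence of the $\sigma_j$ would converge to some $\sigma\in\mathcal N$. Lemma \ref{LimitLem} would then show that $q(\sigma)$ is not good.
\end{proof}

\section{}\label{BUApp}
Here we prove Lemma \ref{BULem}. Let $X$ be a CW complex of type $K(\mathbb Z_2,k)$, with base point $*$ and fundamental class $\iota$. Let $\mathcal D$ be the quotient of $\Sph^k\times X\times X$ by the involution $(e,x,x')\mapsto(-e,x',x)$. Let $\mathcal D_0\subset\mathcal D$ be the subset where $x=*$ or $x'=*$. The construction of the Steenrod squares \cite[Section 4.L]{Hatcher} provides a class $\Theta\in H^{2k}(\mathcal D)$ that vanishes on $\mathcal D_0$ and whose restriction to the diagonal $\Real\mathbb P^k\times X$ is
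\[
\sum_{i=0}^kt^{k-i}\times Sq^i\iota.
\]
Here $t$ generates $H^1(\Real\mathbb P^k)$ and $Sq^0$ is the identity.

\begin{proof}[Proof of Lemma \ref{BULem}]
On compact metric spaces, $H^k$ is represented by homotopy classes of maps to $X$. Write $\alpha=f^*\iota$, and suppose that the pull-back of $\alpha$ to $Y'$ vanishes. By homotopy extension, $(y,e)\mapsto f(y)$ is homotopic to a map $g:Y\times\Sph^k\to X$ with $g(Y')=\set{*}$. Define
\[
G:\Real\mathbb P^k\times Y\to\mathcal D,\qquad G(\pm e,y)=[e,g(y,e),g(y,-e)].
\]
By hypothesis $G$ takes values in $\mathcal D_0$, so $G^*\Theta=0$. On the other hand, $G$ is homotopic to $(\pm e,y)\mapsto[e,f(y),f(y)]$. Hence $G^*\Theta=\sum_it^{k-i}\times Sq^i\alpha$. Its K\"unneth component $t^k\times\alpha$ is non-zero, which is a contradiction.
\end{proof}

\end{document}
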